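\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{theorem}[proposition]{Theorem}
\numberwithin{equation}{section}

\newcommand{\ot}{\otimes}
\newcommand{\ra}{\rightarrow}
\newcommand{\ol}{\overline}
\newcommand{\Om}{\Omega}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\len}{\operatorname{len}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}


\begin{document}
\title[Tensor products over Drinfeld doubles of Taft algebras]
{A short proof of the tensor product decomposition rules for Drinfeld doubles of Taft algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{2010 {\it Mathematics Subject Classification}. 16T05, 16G20, 16E05}
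\keywords{Drinfeld double, Taft algebra, tensor product, Kronecker module, stable category}

\begin{abstract}
Chen, Mohammed and Sun decomposed the tensor product of any two finite dimensional
indecomposable modules over the Drinfeld double of a Taft algebra. We give a short proof
of all their rules, projective summands included, and put the rules in a uniform shape.
\end{abstract}
\maketitle

\section{\bf Introduction}\label{se:1}

The indecomposable modules over a finite dimensional Hopf algebra form a basis of its Green
ring, and the structure constants of this ring are the multiplicities with which they occur in
tensor products. These multiplicities are known only for special families. Cibils \cite{Cib}
found them for the Taft algebras. For the restricted quantum group of $\mathfrak{sl}_2$,
Suter \cite{Su} treated the simple and projective modules, and Kondo and Saito \cite{KS}
treated all indecomposable modules. Chen \cite{Ch5} settled the case of the Drinfeld double of
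Sweedler's Hopf algebra.

The Drinfeld double $H_n(1,q)$ of the Taft algebra of dimension $n^2$ was studied by Chen in
\cite{Ch1,Ch2,Ch3,Ch4}, where its indecomposable modules are classified. The tensor product of
two simple modules is known from \cite{Ch2} and from the work of Erdmann, Green, Snashall and
Taillefer \cite{EGST}. Chen, Mohammed and Sun \cite{CMS} then decomposed every tensor product of
two indecomposable modules for $n>2$, and their rules led to a presentation of the Green ring in
\cite{SMLC}. Their proof runs through many cases, with inductions on the dimension of a simple
module, the degree of a syzygy and the length of a band module. Afterwards Erdmann, Green,
Snashall and Taillefer \cite{EGST2} gave a more homological treatment. It covers the doubles of
the generalized Taft algebras, and determines the products up to projective summands.

In this paper, we prove the complete rules of \cite{CMS} without these inductions. Each
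indecomposable module $M$ which is not both simple and projective is attached to a simple module
$S$, as a syzygy, a band module or a projective cover. If $N$ is attached to $T$ in the same
sense, the answer has the form
$$M\ot N\cong\Pi(M,N)\oplus\bigoplus_{U\in S*T}D_U.$$
Here $\Pi(M,N)$ collects the projective summands of the products of the composition factors of
$M$ and $N$, the set $S*T$ consists of the non-projective summands of $S\ot T$, and $D_U$ is read
off from a short list (Theorems \ref{4.2} and \ref{5.3}). The proof has three steps.
\begin{enumerate}
\item One explicit homomorphism shows that, up to projective summands, every band module is the
product of a simple module and a band module attached to the trivial module.
\item The product of two band modules attached to the trivial module is the cone of a bidiagonal
matrix over a quotient of $k[z]/(z^s)$. Row and column operations decompose it.
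\item Once $\Pi(M,N)$ is split off, the remaining projective summands are determined by counting
composition factors.
\end{enumerate}
The only results on $H_n(1,q)$-modules that we import are the classification and the product of
two simple modules. Both are older than \cite{CMS}, and are assumed there too.

Several ideas are borrowed. The reduction to modules attached to the trivial module and the use
of stable homomorphisms appear in \cite{EGST2}. The description of band modules by pairs of
matrices goes back to Kronecker, and is used in \cite{KS,EGST2}. Splitting off projective
subquotients is a basic tool of \cite{KS,CMS}, and the formulas of \cite{KS} already group
projective summands by pairs of composition factors. Step (2) is modelled on Carlson's modules
$L_\zeta$ in group cohomology (see \cite[Section 5.9]{Be}).

The paper is arranged as follows. Section \ref{se:2} states the known facts that we use.
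Section \ref{se:3} deals with products by a simple module and contains step (1).
Section \ref{se:4} contains step (3) and decomposes the products with a projective factor.
Section \ref{se:5} contains step (2), decomposes all other products, and translates the answer
into the notation of \cite{CMS}.

\section{\bf Preliminaries}\label{se:2}

We fix an integer $n>2$ and an algebraically closed field $k$, of any characteristic, containing
a primitive $n^{th}$ root of unity $q$. Modules are finite dimensional left modules, and $\ot$
means $\ot_k$. We put $(i)_q=1+q+\cdots+q^{i-1}$, and $\binom{m}{j}_q$ is the Gaussian binomial
coefficient. For a module $M$, we write $sM$ for the direct sum of $s$ copies of $M$, $\len M$ for
its length, and $[M:S]$ for the multiplicity of a simple module $S$ as a composition factor.

\subsection{Module categories and stable categories}\label{se:2.1}

We use the following standard facts (see \cite{Ha,Mon}). Over a finite dimensional Hopf algebra,
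projective and injective modules coincide, and the tensor product of a projective module with any
module is projective. Write $M\sim N$ if $M\oplus P\cong N\oplus Q$ for some projective modules
$P$ and $Q$. This is isomorphism in the stable category, which is triangulated with shift
$\Om^{-1}$, where $\Om$ is the syzygy functor. We have
$\Ext^1(M,N)=\underline{\Hom}(\Om M,N)$, and the middle term of an extension is a cone of the
corresponding morphism. A morphism is invertible if and only if its cone is projective, and the
cone of the zero endomorphism of $N$ is $N\oplus\Om^{-1}N$. Tensoring with a module preserves
cones, and
\begin{equation}\label{e:shift}
\Om^mM\ot\Om^pN\sim\Om^{m+p}(M\ot N),\qquad m,p\in\mathbb Z.
\end{equation}

\subsection{Drinfeld doubles of Taft algebras}\label{se:2.2}

The Hopf algebra $H=H_n(1,q)$ has generators $a,b,c,d$ and relations
$$\begin{array}{lllll}
ba=qab,& db=qbd, & ca=qac,& dc=qcd,& bc=cb,\\
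a^n=0, & b^n=1, &c^n=1,& d^n=0, & da-qad=1-bc.
\end{array}$$
The elements $b$ and $c$ are group-like, and
$$\Delta(a)=a\ot b+1\ot a,\qquad \Delta(d)=d\ot c+1\ot d.$$
By \cite{Ch1,Ch2}, $H$ is the Drinfeld double of a Taft algebra. In particular it is
quasitriangular, so that $M\ot N\cong N\ot M$ for all modules $M$ and $N$.

\subsection{Indecomposable modules over $H_n(1,q)$}\label{se:2.3}

By \cite{Ch2,Ch3,Ch4}, the following is a complete list of pairwise non-isomorphic indecomposable
modules, and they have the properties stated.

Simple modules: $V(l,r)$, where $1\le l\le n$ and $r\in\mathbb Z_n$. This module has a basis
$v_1,\dots,v_l$ with
$$av_i=v_{i+1},\quad bv_i=q^{r+i-1}v_i,\quad cv_i=q^{i-r-l}v_i,\quad dv_i=\alpha_{i-1}(l)v_{i-1},$$
where $\alpha_i(l)=(i)_q(1-q^{i-l})$, and $v_i=0$ for $i\notin\{1,\dots,l\}$. It is projective
exactly when $l=n$. Its projective cover is denoted by $P(V(l,r))$ or $P(l,r)$.

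In the rest of the list, $S=V(l,r)$ with $l<n$. Put $\ol S=V(n-l,r+l)$, and denote the standard
basis of $\ol S$ by $w_1,\dots,w_{n-l}$. Note that $\ol{\ol S}=S$, and that $b$ has no common
eigenvalue on $S$ and $\ol S$. Let $S^{[j]}$ be $S$ for even $j$, and $\ol S$ for odd $j$.
The trivial module is $\one=V(1,0)$, and we put $J=\ol{\one}=V(n-1,1)$.

Non-simple projective modules: $P(S)$. Its radical layers are $S$, $2\ol S$, $S$.

String modules: $\Om^mS$, where $0\ne m\in\mathbb Z$. With $\Om^0S=S$, there are exact sequences
\begin{equation}\label{e:string}
\begin{array}{ll}
0\ra mS^{[m+1]}\ra\Om^mS\ra(m+1)S^{[m]}\ra0 & (m\ge0),\\[2pt]
0\ra(|m|+1)S^{[m]}\ra\Om^mS\ra|m|S^{[m+1]}\ra0 & (m<0).
\end{array}
\end{equation}

Band modules: $M_s(l,r,\eta)$, where $s\ge1$ and $\eta\in\mathbb P^1(k)=k\cup\{\infty\}$. This
module has socle $sS$, and the quotient by the socle is $s\ol S$. The module $M_1(l,r,\eta)$ is
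the space $\ol S\oplus S$ with the direct sum action, except that
$$\begin{array}{lll}
aw_{n-l}=v_1,& dw_1=\eta q^lv_l & (\eta\in k),\\
aw_{n-l}=0,& dw_1=v_l & (\eta=\infty).
\end{array}$$
Every indecomposable submodule of length $2$ of $M_s(l,r,\eta)$ is isomorphic to $M_1(l,r,\eta)$
\cite[Theorem 3.10]{Ch4}. Moreover, $\Om^{\pm1}M_s(l,r,\eta)\cong M_s(n-l,r+l,-\eta q^l)$. Here
and below, a nonzero multiple of $\infty$ is $\infty$.

It is convenient to rescale the parameter. For $\lambda\in\mathbb P^1(k)$, put
\begin{equation}\label{e:rescale}
B_s(S,\lambda)=M_s(l,r,\lambda q^{-l}(l)_q).
\end{equation}
Since $(n-l)_q=-q^{-l}(l)_q$, the formula for the syzygies becomes
\begin{equation}\label{e:period}
\Om^mB_s(S,\lambda)\cong B_s(S^{[m]},\lambda),\qquad m\in\mathbb Z.
\end{equation}

\section{\bf Tensor products with a simple module}\label{se:3}

In this section, we recall the product of two simple modules, and then show that a simple module
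carries the band modules attached to $\one$ to its own band modules.

\subsection{Two simple modules}\label{se:3.1}

Let $S=V(l,r)$ and $T=V(l',r')$ be any simple modules. Put $t=l+l'-n-1$ and
$U_i=V(l+l'-1-2i,r+r'+i)$, and define
\begin{equation}\label{e:def}
S*T=\{U_i\mid\max\{0,t+1\}\le i<\min\{l,l'\}\},\qquad
\Pi(S,T)=\bigoplus_{t/2\le i\le t}P(U_i).
\end{equation}
The members of $S*T$ are non-projective and have distinct dimensions. The set $S*T$ is empty if
$S$ or $T$ is projective, and $\Pi(S,T)=0$ if $t<0$.

\begin{proposition}[{\cite[Theorem 3.1]{Ch2}, \cite[Theorem 4.1]{EGST}}]\label{3.1}
For all simple modules $S$ and $T$, we have $S\ot T\cong\Pi(S,T)\oplus\bigoplus_{U\in S*T}U$.
\end{proposition}

\begin{corollary}\label{3.2}
Let $S$ and $T$ be simple modules, with $S$ non-projective.\\
$(1)$ $S\ot J\cong\ol S\oplus\Pi(S,J)$, and $\Hom(\ol S,\Pi(S,J))=0$.\\
$(2)$ $\ol S*T=T*\ol S=\{\ol U\mid U\in S*T\}$.\\
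$(3)$ If $U\in S*T$, then $\ol U\notin S*T$.
\end{corollary}

\begin{proof}
(1) For $T=J$ we have $t=l-2$, so $S*J$ consists of $U_{l-1}=\ol S$. The socle of $\Pi(S,J)$ is
a sum of modules $U_i$ with $i<l-1$, and these have larger dimension than $\ol S$.

(2) By (1), $\ol S\ot T\sim J\ot S\ot T\sim\bigoplus_{U\in S*T}\ol U$.

(3) Suppose that $U_j=\ol{U_i}$, and put $u=l+l'-1-i-j$. The first labels give $2u=n$, whereas
the second labels give $u\equiv0\pmod n$. This is impossible.
\end{proof}

\subsection{A simple module and a band module}\label{se:3.2}

A Kronecker module $X$ is a pair of linear maps $x,y:X_0\ra X_1$ between finite dimensional
spaces. Let $Z$ be the upper triangular nilpotent Jordan block of size $s$. Let $R_s(\lambda)$ be
the Kronecker module with $X_0=X_1=k^s$ and
$$(x,y)=(I,\lambda I+Z)\quad(\lambda\in k),\qquad (x,y)=(Z,I)\quad(\lambda=\infty).$$
Its endomorphism algebra is $k[Z]\cong k[z]/(z^s)$, and it has a filtration with all factors
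$R_1(\lambda)$.

For $S=V(l,r)$ with $l<n$, put $F_S(X)=(\ol S\ot X_0)\oplus(S\ot X_1)$. Let $a,b,c,d$ act through
the first tensor factors, except that
\begin{equation}\label{e:F}
a(w_{n-l}\ot\xi)=v_1\ot x\xi,\qquad d(w_1\ot\xi)=(l)_q\,v_l\ot y\xi,\qquad\xi\in X_0.
\end{equation}
Any noncommutative polynomial $g$ in $a,b,c,d$ then acts by a block triangular matrix, whose
off-diagonal block is
\begin{equation}\label{e:linear}
\varphi_g\ot x+\psi_g\ot y
\end{equation}
for some linear maps $\varphi_g,\psi_g:\ol S\ra S$ independent of $X$. If $g$ is a relation of
$H$, then $\varphi_g=\psi_g=0$, because $M_1(l,r,0)$ and $M_1(l,r,\infty)$ are modules. Thus
$F_S$ is an exact functor from Kronecker modules to $H$-modules.

\begin{lemma}\label{3.3}
We have $F_S(R_s(\lambda))\cong B_s(S,\lambda)$ and $\End B_s(S,\lambda)\cong k[z]/(z^s)$.
\end{lemma}

\begin{proof}
An endomorphism of $F_S(X)$ preserves the eigenspaces of $b$, and hence both summands
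$\ol S\ot X_0$ and $S\ot X_1$. Applying Schur's lemma to the submodule $S\ot X_1$ and to the
quotient by it, we see that it has the form $(1\ot f_0)\oplus(1\ot f_1)$. By \eqref{e:F}, such a
map is a homomorphism exactly when $f_1x=xf_0$ and $f_1y=yf_0$. So $\End F_S(X)\cong\End X$.

In particular, $F_S(R_s(\lambda))$ is indecomposable. It is an extension of $s\ol S$ by $sS$, so
by the classification it is some $M_s(l,r,\eta)$. It contains $F_S(R_1(\lambda))$, which is
isomorphic to $M_1(l,r,\lambda q^{-l}(l)_q)$ by \eqref{e:F}. Hence $\eta=\lambda q^{-l}(l)_q$.
\end{proof}

\begin{proposition}\label{3.4}
Let $S$ be a non-projective simple module. Then $S\ot F_{\one}(X)\sim F_S(X)$ for every Kronecker
module $X$. In particular, $S\ot B_s(\one,\lambda)\sim B_s(S,\lambda)$.
\end{proposition}

\begin{proof}
Let $S=V(l,r)$, and let $e_1,\dots,e_{n-1}$ be the standard basis of $J$, so that
$F_{\one}(X)=(J\ot X_0)\oplus X_1$. For $\xi\in X_0$, put $\xi_j=e_j\ot\xi$ for $1\le j<n$, and
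$\xi_n=x\xi$. Then $b\xi_j=c\xi_j=q^j\xi_j$ for all $j$, and $a\xi_j=\xi_{j+1}$ for $j<n$. Also
$d\xi_1=y\xi$, and $d\xi_{j+1}=\alpha_j(n-1)\xi_j$ for $1\le j\le n-2$. Define
$$u_m(\xi)=\sum_{j=1}^m\binom mj_q\,v_{m+1-j}\ot\xi_j\in S\ot F_{\one}(X),\qquad l\le m\le n.$$
The rule $\binom{m+1}j_q=q^j\binom mj_q+\binom m{j-1}_q$ and the equality $v_{m+1}=0$ give
$au_m(\xi)=u_{m+1}(\xi)$ for $m<n$. Since $\binom nj_q=0$ for $0<j<n$, we have
$u_n(\xi)=v_1\ot x\xi$. Next,
$$du_l(\xi)=(l)_q\,v_l\ot y\xi+\sum_{j=1}^{l-1}
\left(\binom lj_qq^j\alpha_{l-j}(l)+\binom l{j+1}_q\alpha_j(n-1)\right)v_{l-j}\ot\xi_j.$$
Every coefficient in the sum is zero, because $\binom lj_q(l-j)_q=\binom l{j+1}_q(j+1)_q$ and
$$q^j\alpha_{l-j}(l)=(q-1)(j)_q(l-j)_q,\qquad\alpha_j(n-1)=-(q-1)(j)_q(j+1)_q.$$

Let $f:F_S(X)\ra S\ot F_{\one}(X)$ be the identity on $S\ot X_1$, and let
$f(w_i\ot\xi)=u_{l+i-1}(\xi)$. Both $w_i\ot\xi$ and its image have eigenvalues $q^{r+l+i-1}$ for
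$b$ and $q^{i-r}$ for $c$. Comparing the formulas above with \eqref{e:F}, we find that $f$
commutes with $a,b,c$, and that it commutes with $d$ on $S\ot X_1$ and on $w_1\ot X_0$. These two
subspaces generate $F_S(X)$ under $a$, so the relation $da=qad+1-bc$ shows that $f$ is a
homomorphism.

Modulo $S\ot X_1$, the map $f$ induces $\iota\ot1:\ol S\ot X_0\ra S\ot J\ot X_0$, where
$\iota:\ol S\ra S\ot J$ is a nonzero homomorphism. By Corollary \ref{3.2}(1), $\iota$ is injective
with cokernel $\Pi(S,J)$. Hence $f$ is injective with projective cokernel. The last assertion
follows from Lemma \ref{3.3}.
\end{proof}

\section{\bf Projective summands and tensor products with a projective module}\label{se:4}

In this section, we prove a counting lemma which yields all the projective summands, and apply it
to the products with a projective factor. For arbitrary modules $M$ and $N$, put
$$\Pi(M,N)=\bigoplus_{S,T}\,[M:S][N:T]\,\Pi(S,T),$$
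where $S$ and $T$ run over the simple modules.

\begin{lemma}\label{4.1}
Let $\mathcal U$ be a set of non-projective simple modules such that $\ol U\notin\mathcal U$ for
all $U\in\mathcal U$. Let $E=E_0\supseteq E_1\supseteq E_2\supseteq E_3=0$ be modules with
$$E_i/E_{i+1}\cong Q_i\oplus\bigoplus_{U\in\mathcal U}m_iU^{[i]},\qquad i=0,1,2,$$
where the $Q_i$ are projective. Assume that $E\sim\bigoplus_{U\in\mathcal U}C_U$, where each $C_U$
has length $\nu$, has no nonzero projective summand, and has all its composition factors in
$\{U,\ol U\}$. Then
$$E\cong Q_0\oplus Q_1\oplus Q_2\oplus\bigoplus_{U\in\mathcal U}(C_U\oplus\mu P(U)),
\qquad 4\mu=m_0+m_1+m_2-\nu.$$
\end{lemma}

\begin{proof}
Projective modules are injective, so they split off from either end of an extension. Hence
$E\cong Q_0\oplus Q_1\oplus Q_2\oplus E'$, where $E'$ has a filtration with the three semisimple
factors $\bigoplus_Um_iU^{[i]}$. By the Krull--Schmidt theorem, $E'$ is the direct sum of the
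$C_U$ and a projective module.

Let $P(Y)$ be a summand of $E'$, with $Y$ simple. As a composition factor of $E'$, the module $Y$
is not projective. Therefore $Y\cong\rad^2P(Y)\subseteq\rad^2E'$. But $\rad^2E'$ lies in the
bottom term $\bigoplus_Um_2U$ of the filtration, so $Y\in\mathcal U$.

Finally, the pairs $\{U,\ol U\}$ with $U\in\mathcal U$ are disjoint. If $P(U)$ occurs $\mu$ times
in $E'$, then counting the composition factors in $\{U,\ol U\}$ gives $m_0+m_1+m_2=\nu+4\mu$.
\end{proof}

\begin{theorem}\label{4.2}
Let $S$ be a simple module and let $N$ be any module.\\
$(1)$ If $S$ is projective, then $S\ot N\cong\Pi(S,N)$.\\
$(2)$ If $S$ is not projective, then
$$P(S)\ot N\cong\Pi(P(S),N)\oplus\bigoplus_{T\ \mathrm{simple}}\ \bigoplus_{U\in S*T}[N:T]\,P(U).$$
\end{theorem}

\begin{proof}
Tensoring a composition series of $N$ with a projective module gives a filtration with projective
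factors, which splits. So we may assume that $N=T$ is simple. Now (1) is a case of Proposition
\ref{3.1}. In (2), the projective module $P(S)\ot T$ has a filtration with factors $S\ot T$,
$2\ol S\ot T$, $S\ot T$. By Proposition \ref{3.1} and Corollary \ref{3.2}, Lemma \ref{4.1} applies
with $\mathcal U=S*T$, $(m_0,m_1,m_2)=(1,2,1)$ and $C_U=0$. It gives $\mu=1$.
\end{proof}

\section{\bf Tensor products of two non-projective modules}\label{se:5}

In this section, we decompose the remaining products. We begin with the only case which the
previous sections do not settle up to projective summands.

\subsection{Two band modules}\label{se:5.1}

In this subsection, $B_s(\lambda)$ stands for $B_s(\one,\lambda)$.

\begin{proposition}\label{5.1}
Let $m,s\ge1$ and $\kappa,\lambda\in\mathbb P^1(k)$.\\
$(1)$ If $\kappa\ne\lambda$, then $B_m(\kappa)\ot B_s(\lambda)$ is projective.\\
$(2)$ If $m\ge s$, then $B_m(\lambda)\ot B_s(\lambda)\sim B_s(\lambda)\oplus\Om^{-1}B_s(\lambda)$.
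\end{proposition}

\begin{proof}
Put $L=\Om J$. Let $\zeta_\kappa\in\Ext^1(J,\one)=\underline{\Hom}(L,\one)$ be the class of
$$0\ra\one\ra F_{\one}(R_1(\kappa))\ra J\ra0.$$
The class of an extension is represented by the off-diagonal block of the action. So by
\eqref{e:linear}, the extension $0\ra X_1\ra F_{\one}(X)\ra J\ot X_0\ra0$ has class
$\zeta_0\ot x+\zeta_\infty\ot y$. In particular, $\zeta_\kappa=\zeta_0+\kappa\zeta_\infty$ for
$\kappa\in k$. No $\zeta_\kappa$ is zero, since $B_1(\kappa)$ is indecomposable. Hence
$\kappa\mapsto k\zeta_\kappa$ is a bijection from $\mathbb P^1(k)$ onto the set of lines in the
plane $k\zeta_0\oplus k\zeta_\infty$. Taking $X=R_m(\kappa)$, we see that $B_m(\kappa)$ is the
cone of the $m\times m$ matrix
$$\zeta_\kappa I+\zeta_{\kappa'}Z:\ mL\ra m\one,$$
where $\kappa'=\infty$ for $\kappa\in k$, and $\kappa'=0$ for $\kappa=\infty$.

Let $N=B_s(\lambda)$ and $A=\underline{\End}\,N$. By Lemma \ref{3.3}, $A$ is a nonzero quotient of
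$k[z]/(z^s)$. By \eqref{e:shift}, Proposition \ref{3.4} and \eqref{e:period},
$$L\ot N\sim\Om(J\ot N)\sim\Om B_s(J,\lambda)\cong N.$$
Fix such a stable isomorphism. It turns $\zeta_\kappa\ot1_N$ into an element $\theta_\kappa\in A$,
and
\begin{equation}\label{e:cone}
B_m(\kappa)\ot N\ \text{ is the cone of }\ \theta_\kappa I+\theta_{\kappa'}Z:\ mN\ra mN.
\end{equation}

(1) First let $s=1$, so that $A=k$, and let $i:\one\ra N$ be the inclusion. The exact sequence
$\Hom(J,J)\ra\Ext^1(J,\one)\ra\Ext^1(J,N)$ shows that the kernel of $\zeta\mapsto i\zeta$ is
$k\zeta_\lambda$. Hence
$$(\zeta_\kappa\ot1_N)(1_L\ot i)=i\zeta_\kappa\ne0.$$
So $\theta_\kappa$ is a nonzero scalar, and $B_1(\kappa)\ot B_1(\lambda)$ is projective by
\eqref{e:cone}. For arbitrary $m$ and $s$, the module $B_m(\kappa)\ot B_s(\lambda)$ has a
filtration with all factors $B_1(\kappa)\ot B_1(\lambda)$, and so it is projective too.

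(2) By (1) and \eqref{e:cone} with $m=1$, the element $\theta_\kappa$ is a unit for every
$\kappa\ne\lambda$. The linear map $k\zeta_0\oplus k\zeta_\infty\ra A/\rad A=k$ induced by
$\zeta\mapsto\zeta\ot1_N$ must vanish on some line, and this line can only be $k\zeta_\lambda$.
Thus $\theta_\lambda\in\rad A$, and $\theta_\lambda^m=0$ because $m\ge s$.

The matrix $\theta_\lambda I+\theta_{\lambda'}Z$ over the commutative ring $A$ therefore has
determinant zero. Deleting its first column and last row leaves an invertible matrix, since
$\theta_{\lambda'}$ is a unit. So row and column operations bring it to
$\operatorname{diag}(1,\dots,1,0)$, whose cone is $N\oplus\Om^{-1}N$.
\end{proof}

\subsection{The general case}\label{se:5.2}

From now on, $S$ and $T$ are non-projective simple modules, and $U$ runs over $S*T$.

\begin{corollary}\label{5.2}
We have
\begin{align*}
\Om^mS\ot\Om^pT&\sim\textstyle\bigoplus_U\Om^{m+p}U&&(m,p\in\mathbb Z),\\
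\Om^mS\ot B_s(T,\lambda)&\sim\textstyle\bigoplus_UB_s(U^{[m]},\lambda)&&(m\in\mathbb Z),\\
B_m(S,\kappa)\ot B_s(T,\lambda)&\sim0&&(\kappa\ne\lambda),\\
B_m(S,\lambda)\ot B_s(T,\lambda)&\sim\textstyle\bigoplus_U(B_s(U,\lambda)\oplus B_s(\ol U,\lambda))&&(m\ge s).
\end{align*}
\end{corollary}

\begin{proof}
By \eqref{e:shift} and Proposition \ref{3.4}, $\Om^mS\sim S\ot\Om^m\one$ and
$B_m(S,\kappa)\sim S\ot B_m(\one,\kappa)$, and likewise for $T$. Multiply $S$ and $T$ by
Proposition \ref{3.1}, and the other two factors by \eqref{e:shift} or Proposition \ref{5.1}. Then
absorb each $U$ by \eqref{e:shift} and Proposition \ref{3.4}, and use \eqref{e:period}.
\end{proof}

Since the tensor product is commutative up to isomorphism, the next theorem covers every pair of
non-projective indecomposable modules. Simple modules are included as $\Om^0S$ and $\Om^0T$.

\begin{theorem}\label{5.3}
For the following pairs $M,N$, we have $M\ot N\cong\Pi(M,N)\oplus\bigoplus_{U\in S*T}D_U$.\\
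$(1)$ If $M=\Om^mS$ and $N=\Om^pT$ with $|m|\le|p|$, then
$$D_U=\begin{cases}
\Om^{m+p}U\oplus mp\,P(U^{[m+p]}),&mp\ge0,\\
\Om^{m+p}U\oplus|m|(|p|+1)\,P(U^{[m+p+1]}),&mp<0.
\end{cases}$$
$(2)$ If $M=\Om^mS$ and $N=B_s(T,\lambda)$, then
$$D_U=\begin{cases}
B_s(U^{[m]},\lambda)\oplus ms\,P(U^{[m+1]}),&m\ge0,\\
B_s(U^{[m]},\lambda)\oplus|m|s\,P(U^{[m]}),&m<0.
\end{cases}$$
$(3)$ If $M=B_m(S,\kappa)$ and $N=B_s(T,\lambda)$ with $m\ge s$, then
$$D_U=\begin{cases}
ms\,P(U),&\kappa\ne\lambda,\\
B_s(U,\lambda)\oplus B_s(\ol U,\lambda)\oplus(m-1)s\,P(U),&\kappa=\lambda.
\end{cases}$$
\end{theorem}

\begin{proof}
Put $\epsilon(M)=m$ if $M=\Om^mS$ with $m\ge0$, put $\epsilon(M)=m+1$ if $M=\Om^mS$ with $m<0$,
and put $\epsilon(M)=1$ if $M$ is a band module. By Section \ref{se:2.3}, $M$ has a submodule
$M'$ such that $M/M'$ is a multiple of $S^{[\epsilon(M)]}$ and $M'$ is a multiple of
$S^{[\epsilon(M)+1]}$. Define $\epsilon(N)$ and $N'$ in the same way, and let
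$\epsilon=\epsilon(M)+\epsilon(N)$. The filtration
$$M\ot N\supseteq M'\ot N+M\ot N'\supseteq M'\ot N'\supseteq0$$
has the factors
$$(M/M')\ot(N/N'),\qquad(M'\ot(N/N'))\oplus((M/M')\ot N'),\qquad M'\ot N'.$$
By Proposition \ref{3.1} and Corollary \ref{3.2}, it has the form required in Lemma \ref{4.1},
with
\begin{gather*}
\mathcal U=\{U^{[\epsilon]}\mid U\in S*T\},\qquad Q_0\oplus Q_1\oplus Q_2\cong\Pi(M,N),\\
m_0+m_1+m_2=\len M\cdot\len N.
\end{gather*}
Corollary \ref{5.2} supplies the non-projective summands of $D_U$. If $\nu$ is their total length,
the lemma says that the rest of $D_U$ is $\mu P(U^{[\epsilon]})$, where
$4\mu=\len M\cdot\len N-\nu$. In the three cases,
\begin{align*}
(1)\quad&4\mu=(2|m|+1)(2|p|+1)-(2|m+p|+1),\\
(2)\quad&4\mu=(2|m|+1)\,2s-2s,\\
(3)\quad&4\mu=4ms\ \text{ if }\kappa\ne\lambda,\qquad4\mu=4ms-4s\ \text{ if }\kappa=\lambda.
\end{align*}
These are the stated multiplicities, and whenever $\mu\ne0$, the integer $\epsilon$ has the stated
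parity.
\end{proof}

\subsection{The rules in terms of the labels}\label{se:5.3}

Theorems \ref{4.2} and \ref{5.3} decompose every product of two indecomposable modules. We end by
writing out their ingredients. Let $S=V(l,r)$ and $T=V(l',r')$ with $l,l'<n$. The set $S*T$ and
the module $\Pi(S,T)$ are given by \eqref{e:def}. Shifting the index in \eqref{e:def}, we obtain
\begin{align*}
S*\ol T&=\{V(n+l+l'-1-2i,r+r'+i)\mid\max\{l,l'\}\le i<\min\{l+l',n\}\},\\
\Pi(S,\ol T)&=\textstyle\bigoplus_{(l+l'-1)/2\le i<l}P(n+l+l'-1-2i,r+r'+i),\\
\Pi(\ol S,T)&=\textstyle\bigoplus_{(l+l'-1)/2\le i<l'}P(n+l+l'-1-2i,r+r'+i),\\
\Pi(\ol S,\ol T)&=\textstyle\bigoplus_{1\le i\le(n-l-l'+1)/2}P(l+l'-1+2i,r+r'-i).
\end{align*}
The second formula also holds for $l=n$. The multiplicities which enter $\Pi(M,N)$ and Theorem
\ref{4.2} are
$$\begin{array}{c|ccc}
M&\Om^mS&B_s(S,\lambda)&P(S)\\ \hline
{[M:S]}&|m|+\frac{1+(-1)^m}2&s&2\\[3pt]
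{[M:\ol S]}&|m|+\frac{1-(-1)^m}2&s&2
\end{array}$$
By \eqref{e:rescale}, $M_s(l',r',\eta)=B_s(T,\lambda)$ for $\lambda=\eta q^{l'}/(l')_q$. With this
$\lambda$, the band summands attached to the members of $S*T$ and of $S*\ol T$ with index $i$ are,
respectively,
\begin{gather*}
M_s\Big(l+l'-1-2i,\ r+r'+i,\ \eta q^{2i-l+1}\tfrac{(l+l'-1-2i)_q}{(l')_q}\Big),\\
M_s\Big(n+l+l'-1-2i,\ r+r'+i,\ -\eta q^{l'}\tfrac{(2i-l-l'+1)_q}{(l')_q}\Big).
\end{gather*}
For the pair $M_m(l,r,\alpha)$, $M_s(l',r',\eta)$, the condition $\kappa=\lambda$ reads
$\alpha q^{1-l'}(l')_q=\eta q^{1-l}(l)_q$.

Substituting these expressions gives the statements of \cite{CMS}, as follows.
\begin{center}
\begin{tabular}{l|l}
Here&Statements in \cite{CMS}\\ \hline
Theorem \ref{4.2}&3.3--3.5, 4.1--4.8, and the case $l=n$ of 3.7 and 3.17\\
Theorem \ref{5.3}(1)&3.6, 3.7, 5.2--5.5\\
Theorem \ref{5.3}(2)&3.16, 3.17, 5.6--5.13\\
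Theorem \ref{5.3}(3)&5.15--5.17, 5.21--5.25
\end{tabular}
\end{center}
In statements 5.15--5.17 of \cite{CMS}, the modules $P(U)$, $\Pi(S,T)$ and $\Pi(\ol S,\ol T)$ are
merged into the single sum of the $P(l+l'-1-2i,r+r'+i)$ over $t/2\le i<\min\{l,l'\}$.

\end{document}
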